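# On the Leptonic Width of $X(4260)$: a Sum Rule and Two-Sided Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The leptonic width of $X(4260)$, now called $\psi(4230)$, is studied without assuming that its decay channels are known. An exact sum rule expresses it through two moments of the $R$ ratio at a complex energy. The overlapping $\psi(4160)$ drops out, whatever its coupling and phase. With the Particle Data Group pole parameters and stated allowances for thresholds and distant states, the BES data give $\Gamma_{e^+e^-}<274$ eV at 90% confidence level, against the existing limit of 580 eV. The BESIII data on $D^{*+}D^{*-}$ and two-state unitarity raise the lower limit from 36 eV to $71^{+31}_{-22}$ eV. Neither 23 eV nor 1 keV is compatible with these limits.

## 1 Introduction

The $X(4260)$ was discovered by BaBar in $e^+e^-\to\gamma_{ISR}J/\psi\pi^+\pi^-$ [1]. Its mass and width are now listed as $4222.2\pm2.4$ MeV and $51\pm8$ MeV [2]. Its leptonic width would distinguish among the proposed interpretations. The predictions are below 40 eV for a hybrid on the lattice [3], about 50 eV for the $3D$ charmonium [4], about 500 eV for a $D_1\bar D$ molecule [5], and about 1 keV for the $4S$ charmonium [4].

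Dai, Shi, Tang and Zheng [6] obtained $\Gamma_{e^+e^-}=23.30\pm3.55$ eV from a fit in which $J/\psi\pi\pi$, $h_c\pi\pi$ and $\omega\chi_{c0}$ saturate the total width. Later work has widened the range considerably.

- Sums over measured channels give lower limits of $29.1\pm2.5\pm7.0$ eV [7] and $36.4\pm2.0\pm4.2$ eV [8].
- Fits that include open charm have solutions between 0.3 and 1.3 keV [9].
- Fits to the dimuon cross section give 1.1–1.5 keV [10].
- The tightest upper limit from data that I know is 580 eV at 90% confidence level [11]. It was derived from the $R$ ratio for the mass and width of 2005.

There are two obstacles. An exclusive channel measures only the product of $\Gamma_{e^+e^-}$ and a branching fraction. The inclusive ratio $R$ avoids this problem, but there the state overlaps with $\psi(4160)$, and Breit–Wigner fits have many equivalent solutions [11, 12].

This paper removes the second obstacle by replacing the fit with a linear sum rule. Its ingredients have familiar origins: moments of $R$ [13], smearing by a complex energy [14], couplings defined by pole residues [15], and Prony's elimination of unwanted terms from a sequence of moments. The new results are the resulting formula for $\Gamma_{e^+e^-}$ with its explicit remainder, and the two limits.

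Section 2 derives the formulas. Section 3 evaluates them, first with inclusive data alone and then with the $D^*\bar D^*$ data. Section 4 discusses the results. All numbers come from short sums over published tables, evaluated by hand.

## 2 Theoretical Discussions on $e^+e^-\to$ Hadrons

### 2.1 The Pole and the Leptonic Width

Normalize the hadronic vacuum polarization by $\mathrm{Im}\,\Pi(E)=R(E)$, with $E=\sqrt s$. A resonance is a pole at $z_j=M_j-i\Gamma_j/2$ on the adjacent sheet:

$$
\Pi(E)\simeq-\frac{2}{\kappa}\,\frac{\gamma_j}{E-z_j},\qquad \kappa=\frac{4\alpha^2}{9}=23.67\ \frac{\rm eV}{\rm MeV}. \tag{1}
$$

The leptonic width is $|\gamma_j|$. The pole contributes to $R$ the term

$$
R_j(E)=\frac{i}{\kappa}\left(\frac{\gamma_j}{E-z_j}-\frac{\bar\gamma_j}{E-\bar z_j}\right). \tag{2}
$$

For positive $\gamma_j$ this is the usual Breit–Wigner peak of height $9\gamma_j/(\alpha^2\Gamma_j)$. In the Lagrangian description of Refs. [6, 9], $\gamma_j$ is the width computed from the photon coupling, times the wave function renormalization of the state.

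Interference with other resonances and with the continuum is included, because $\gamma_j$ is an arbitrary complex number. Thus $R$ is linear in the $\gamma_j$, although it is quadratic in the amplitudes. Write

$$
R(E)=\sum_jR_j(E)+p(E)+\delta(E), \tag{3}
$$

where $p$ is a polynomial of degree at most three. The remainder $\delta$ contains everything else, in particular threshold singularities. From here on, $j=1$ denotes $X(4260)$ and $j=2$ denotes $\psi(4160)$.

### 2.2 A Sum Rule at Complex Energy

Choose a real energy $E_0$ and a scale $\Lambda>0$, and define

$$
\zeta(E)=1+i\,\frac{E-E_0}{\Lambda},\qquad 
\zeta_j=\zeta(z_j)=1+\frac{\Gamma_j}{2\Lambda}+i\,\frac{M_j-E_0}{\Lambda}. \tag{4}
$$

For $n\ge5$ introduce the moments

$$
T_n=\frac{\kappa}{2\pi}\int_{-\infty}^{\infty}\frac{R(E)}{\zeta(E)^n}\,dE . \tag{5}
$$

They are proportional to derivatives of $\Pi$ at the point $E_0+i\Lambda$ of the physical sheet.

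The only zero of $\zeta$ lies in the upper half plane, so close the contour below. The polynomial contributes nothing, since $p/\zeta^n$ is regular there and falls at least as $E^{-2}$. Of the two poles in Eq. (2), only $z_j$ is enclosed. It contributes $(\kappa/2\pi)(-2\pi i)(i\gamma_j/\kappa)\zeta_j^{-n}$. Hence

$$
T_n=\sum_j\frac{\gamma_j}{\zeta_j^{\,n}}+T_n[\delta], \tag{6}
$$

where $T_n[\delta]$ is the integral (5) with $\delta$ in place of $R$. This has the form of a narrow-resonance moment sum rule, but it is exact for any widths and any overlap.

In the combination $T_5-\zeta_2T_6$, the $j$th term is $\gamma_j(\zeta_j-\zeta_2)/\zeta_j^6$. It vanishes for $j=2$. Therefore the quantity

$$
\boxed{\ \hat\gamma=A\,(T_5-\zeta_2T_6),\qquad A=\frac{\zeta_1^6}{\zeta_1-\zeta_2}\ } \tag{7}
$$

satisfies

$$
\hat\gamma=\gamma_1+\sum_{j\ge3}\lambda_j\gamma_j+\varepsilon,\qquad 
\lambda_j=A\,\frac{\zeta_j-\zeta_2}{\zeta_j^6}, \tag{8}
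$$

with $\varepsilon=A\,(T_5[\delta]-\zeta_2T_6[\delta])$.

No branching fraction enters Eq. (7), and neither does the coupling or phase of $\psi(4160)$. All fit solutions that describe the same $R$ with the same poles give the same $\hat\gamma$. The argument applies equally to the pair $(T_6,T_7)$, with $\zeta_1^7$ in $A$. A further pole can be removed by using one more moment.

### 2.3 Threshold Contributions

The remainder can be bounded without continuing it to complex energies. The kernel in Eq. (7) is a derivative:

$$
\zeta^{-5}-\zeta_2\zeta^{-6}=\frac{d}{dE}\left[i\Lambda\left(\frac{1}{4\zeta^4}-\frac{\zeta_2}{5\zeta^5}\right)\right].
$$

Let $\delta$ have locally bounded variation and grow at most as $|E|^3$. Integration by parts gives

$$
|\varepsilon|\le\int w(E)\,|d\delta(E)|,\qquad 
w(E)=\frac{\kappa\Lambda|A|}{2\pi}\,\frac{|\zeta/4-\zeta_2/5|}{|\zeta|^5}. \tag{9}
$$

A step of height $V$ at energy $E$ shifts $\hat\gamma$ by exactly $Vw(E)$ in modulus, so this bound cannot be improved. Any cusp or threshold structure of total variation $V$ shifts it by at most $V\max w$. Distant structures are suppressed as $|E-E_0|^{-4}$.

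### 2.4 Exclusive Channels and Unitarity

Write $R=\sum_f|F_f|^2$, with $F_f\simeq r_f/(E-z_1)$ near the pole. The product quoted as $\Gamma_{e^+e^-}\times\mathrm{Br}_f$ in Breit–Wigner fits is $P_f=\kappa|r_f|^2/\Gamma_1$.

Let $R_*$ be the part of $R$ from a subset of channels, with amplitude vector $F_*$, residue vector $r_*$ and $P_*=\sum_{f\in *}P_f$. Equations (2)–(9) apply to $R_*$ as well, and define a coefficient $\gamma_*$.

The continuation of $R_*$ is $\sum_{f\in*} F_f(E)\overline{F_f(\bar E)}$. Taking its residue and using the Cauchy–Schwarz inequality gives

$$
|\gamma_*|\le\kappa\,\|r_*\|\,\|F_*(\bar z_1)\|.
$$

The point $\bar z_1$ is on the physical sheet. There $F_*$ is analytic and polynomially bounded, so $\ln\|F_*\|^2$ is subharmonic and is bounded by its Poisson integral. It follows that

$$
P_*\ge\frac{|\gamma_*|^2}{\kappa\Gamma_1G},\qquad 
\ln G=\frac{\Gamma_1}{2\pi}\int\frac{\ln\|F_*(E)\|^2}{|E-z_1|^2}\,dE . \tag{10}
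$$

Above threshold $\|F_*\|^2=R_*$. The bound holds for every fit solution and every mixture of partial waves.

For overlapping states, $\sum_fP_f$ can exceed $\Gamma_{e^+e^-}$, so the products cannot simply be added. The correction follows from the Bell–Steinberger relation [16], as in the neutral kaon system. Describe the two states by

$$
H=H_0-\tfrac i2W^TW,\qquad \Pi=\tfrac2\kappa\, v^T(H-E)^{-1}v,\qquad F=\kappa^{-1/2}\,W(H-E)^{-1}v,
$$

where $H_0$ is a real symmetric $2\times2$ matrix, $v$ and $W$ are real, and the number of channels is arbitrary.

Normalize the eigenvectors by $\psi_j^T\psi_k=\delta_{jk}$, and put $g_j=W\psi_j$ and $O_{jk}=\psi_j^\dagger\psi_k$. Then $\gamma_1=(\psi_1^Tv)^2$ and $P_f=\Gamma_{e^+e^-}|g_{1f}|^2/\Gamma_1$. From $H-H^\dagger=-iW^TW$ one finds

$$
g_j^\dagger g_k=i(z_k-\bar z_j)\,O_{jk}. \tag{11}
$$

The element $j=k=1$ gives $P\equiv\sum_fP_f=\Gamma_{e^+e^-}O_{11}$.

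The matrix of eigenvectors is complex orthogonal. Hence $\det O=1$ and $O^{-1}=\bar O$, which imply $O_{11}=O_{22}$. Insert Eq. (11) in $\det O=1$ and use $|z_1-\bar z_2|^2-|z_1-z_2|^2=\Gamma_1\Gamma_2$. The result is

$$
O_{11}^{-2}=1-(1-b^2)\,\frac{|g_1^\dagger g_2|^2}{\|g_1\|^2\|g_2\|^2},\qquad b=\left|\frac{z_1-z_2}{z_1-\bar z_2}\right| .
$$

Suppose that channels with total product $P_0$, outside the subset $*$, do not couple to state 2. The fraction in the last equation is then at most $1-P_0/P$. Therefore $\Gamma_{e^+e^-}^2\ge P\,[b^2P+(1-b^2)P_0]$. Since $P\ge P_*+P_0$,

$$
\Gamma_{e^+e^-}\ge\sqrt{(P_*+P_0)(b^2P_*+P_0)} . \tag{12}
$$

## 3 Numerical Analysis

### 3.1 The Experimental Data and the Moments

I take $E_0=4210$ MeV and $\Lambda=70$ MeV. With the pair $(T_5,T_6)$, this choice balances the experimental error against the contribution of distant states.

The inclusive input is Table III of the BES measurement [17], on the grid $E_k=4.00,4.01,\dots,4.42$ GeV. The points at 4.29, 4.31, 4.33 and 4.37 GeV are interpolated linearly.

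The exclusive input is the BESIII Born cross section of Ref. [18], Table 1. Isospin symmetry gives $R_*=2\sigma(D^{*+}D^{*-})/\sigma_{\mu\mu}$. It is interpolated linearly to the same grid and held constant below the first measured point, 4.085 GeV.

**Table 1.** Input values at $E=E_0\mp y$.

| $y$ (MeV) | $R(E_0-y)$ | $R(E_0+y)$ | $R_*(E_0-y)$ | $R_*(E_0+y)$ |
|---|---|---|---|---|
| 0 | 3.20 | 3.20 | 0.648 | 0.648 |
| 10 | 3.87 | 3.62 | 0.819 | 0.413 |
| 20 | 4.01 | 3.21 | 0.968 | 0.227 |
| 30 | 4.18 | 3.24 | 1.055 | 0.117 |
| 40 | 4.12 | 2.71 | 1.135 | 0.103 |
| 50 | 4.12 | 2.97 | 1.215 | 0.111 |
| 60 | 4.21 | 3.26 | 1.237 | 0.135 |
| 70 | 3.83 | 3.08 | 1.238 | 0.160 |
| 80 | 3.99 | 3.095 | 1.239 | 0.199 |
| 90 | 4.11 | 3.11 | 1.219 | 0.230 |
| 100 | 3.92 | 3.035 | 1.194 | 0.267 |
| 110 | 3.97 | 2.96 | 1.169 | 0.308 |
| 120 | 4.06 | 3.115 | 1.145 | 0.345 |
| 130 | 4.24 | 3.27 | 1.133 | 0.378 |
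| 140 | 4.14 | 3.49 | 1.133 | 0.397 |
| 150 | 4.65 | 3.47 | 1.133 | 0.415 |
| 160 | 4.23 | 3.485 | 1.133 | 0.423 |
| 170 | 4.40 | 3.50 | 1.133 | 0.429 |
| 180 | 4.58 | 3.48 | 1.133 | 0.428 |
| 190 | 4.43 | 3.91 | 1.133 | 0.416 |
| 200 | 3.53 | 3.79 | 1.133 | 0.391 |
| 210 | 3.16 | 3.68 | 1.133 | 0.366 |

Outside the window, $R$ is replaced by the constant $R_0=3.5$, and $R_*$ by $R_0=0.75$. The difference is counted in $\delta$. With the step $h=10$ MeV,

$$
T_n=\frac{\kappa h}{2\pi}\sum_k\frac{R(E_k)-R_0}{\zeta(E_k)^n},\qquad \frac{\kappa h}{2\pi}=37.67\ {\rm eV}. \tag{13}
$$

By Poisson summation, the discretization error of a pole term is proportional to $e^{-\pi\Gamma_j/h}$. For the poles used here it is below $10^{-3}|\gamma_j|$. The discrete version of Eq. (9) differs from the continuous one by a few per cent.

The moments, in eV, are

$$
\begin{array}{c|ccc}
 & T_5 & T_6 & T_7\\ \hline
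R & -1.68+44.91i & -6.05+23.99i & -9.99+9.78i\\
R_* & -0.93+40.93i & 2.49+23.58i & 3.93+13.86i
\end{array} \tag{14}
$$

They do not depend on any resonance parameter. Table 2 lists four choices of poles.

- Set A is that of the Particle Data Group [2].
- Set B is from the coupled-channel analysis of Ref. [19].
- Set C combines the $X$ pole of Ref. [20] with a broad $\psi(4160)$.
- Set D uses the older, lower mass of $\psi(4160)$.

**Table 2.** Pole parameters, in MeV.

| Set | $M_1,\ \Gamma_1$ | $M_2,\ \Gamma_2$ | $\lvert A\rvert$ | $b^2$ |
|---|---|---|---|---|
| A | 4222.2, 51 | 4191, 70 | 14.53 | 0.230 |
| B | 4219, 40 | 4195, 52 | 13.17 | 0.227 |
| C | 4229.9, 46.4 | 4192, 130 | 7.90 | 0.345 |
| D | 4222.2, 51 | 4153, 103 | 6.41 | 0.510 |

### 3.2 Analysis without Exclusive Data

For set A, $\zeta_1=1.3643+0.1743i$ and $\zeta_2=1.5-0.2714i$. Then $T_5-\zeta_2T_6=(0.88+7.28i)$ eV, and $|\hat\gamma|=107$ eV.

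**Experimental error.** BES quotes a 3.3% error common to all points. It rescales $\hat\gamma$ and is negligible here. I treat the rest of the systematic error as independent from point to point:

$$
\sigma_k^2=\sigma_{\rm stat}^2+\sigma_{\rm sys}^2-(0.033R)^2 .
$$

The variance of each real component of $\hat\gamma$ is then

$$
\sigma^2=\frac12\left(\frac{\kappa h|A|}{2\pi}\right)^2\sum_k\sigma_k^2\,\frac{|\zeta(E_k)-\zeta_2|^2}{|\zeta(E_k)|^{12}} . \tag{15}
$$

The sum equals $0.1934\,|\zeta_2-1|^2+0.0065\,\mathrm{Im}\,\zeta_2+0.0191$. The error ellipse is nearly circular, because the phase of the kernel turns by about $60^\circ$ per step. For set A its axes differ from $\sigma$ by 2%.

**Remainder.** Equations (8) and (9) need bounds on the other couplings and on $\delta$. The following allowances are assumptions, and Table 3 shows the effect of each.

1. For $\psi(4040)$, with $(M,\Gamma)=(4040,84)$ MeV, I allow $|\gamma_j|\le0.9$ keV. For $\psi(4415)$, with $(4415,110)$ MeV, I allow 0.6 keV. Both cover the tabulated widths [2].
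2. For $\psi(4360)$, with $(4374,120)$ MeV, I allow 0.5 keV. For $Y(4320)$, with $(4298,127)$ MeV, I allow 0.3 keV. These correspond to peaks of 0.7 and 0.4 in $R$, while the measured $R$ varies by about 0.5 between 4.28 and 4.38 GeV.
3. For thresholds, I allow a total variation of 0.15, placed where $w$ is largest. For set A, $\max w=431$ eV. The nearest open-charm threshold is $D_s^*\bar D_s^*$, and that whole channel contributes about 0.09 to $R$ at 4.26 GeV [21].
4. For the ends of the window, I allow a total variation of 2 in the regions $E\le4.02$ GeV and $E\ge4.42$ GeV. For set A, $w\le12$ eV there.

**Table 3.** Maximal shifts of $\hat\gamma$, in eV.

| Set | $\psi(4040)$ | $\psi(4415)$ | $\psi(4360)$ | $Y(4320)$ | thresholds | ends |
|---|---|---|---|---|---|---|
| A | 47 | 17 | 27 | 49 | 65 | 24 |
| B | 44 | 15 | 24 | 44 | 52 | 22 |
| C | 26 | 9 | 14 | 25 | 48 | 13 |
| D | 15 | 9 | 14 | 28 | 54 | 10 |

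**The limit.** Let $\phi$ be the true phase of $\gamma_1$. Then $|\hat\gamma|\ge\mathrm{Re}(\hat\gamma e^{-i\phi})$. The right side is a Gaussian variable whose mean is $|\gamma_1|$, up to the shifts $d_i$ of Table 3. A one-sided limit therefore holds for any $\phi$.

If the shifts are treated as systematic errors with independent unknown phases, each component has variance $\Delta^2=\frac12\sum d_i^2$. The 90% limit is

$$
U=|\hat\gamma|+1.28\sqrt{\sigma^2+\Delta^2}.
$$

If all shifts instead take their maximal size and the least favourable phase, it is

$$
U_{\rm lin}=|\hat\gamma|+1.28\,\sigma+\sum_i d_i .
$$

**Table 4.** Results from the inclusive data, in eV.

| Set | $\lvert\hat\gamma\rvert$ | $\sigma$ | $\Delta$ | $U$ | $U_{\rm lin}$ |
|---|---|---|---|---|---|
| A | 107 | 109 | 72 | 274 | 475 |
| B | 142 | 81 | 62 | 273 | 447 |
| C | 38 | 93 | 45 | 171 | 294 |
| D | 70 | 85 | 46 | 193 | 308 |

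For all four sets,

$$
\Gamma_{e^+e^-}<274\ {\rm eV}\qquad(90\%\ {\rm C.L.}). \tag{16}
$$

Even $U_{\rm lin}$ stays below 580 eV in every row.

The limit is sensitive to the total width. Changing $\Gamma_1$ in set A to 43 or 59 MeV multiplies that row by 0.75 or 1.31, so $U$ becomes about 205 or 360 eV. As a check, the pair $(T_6,T_7)$ gives $|\hat\gamma|=182$ eV with $\sigma=142$ eV for set A. This is compatible with Table 4 and less precise.

### 3.3 Analysis Including the $D^*\bar D^*$ Data

The ratio $R_*$ falls by a factor of ten between 4.18 and 4.25 GeV. Refs. [9, 22] have included a $\psi(4230)$ term in fits to this channel. Equation (7) measures its strength without a fit.

For set A, the second row of Eq. (14) gives $T_5-\zeta_2T_6=(-11.07+6.24i)$ eV. Hence $|\hat\gamma_*|=184$ eV. The pair $(T_6,T_7)$ gives 163 eV.

Treating the total errors of Ref. [18] as independent gives an experimental error of 20 eV per component for set A. I use this value for all sets and add the full $\Delta$ of Table 4 in quadrature.

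For set A, the grid contributes $-0.91$ to $\ln G$ in Eq. (10). Energies below 4.085 GeV and above 4.425 GeV carry 10% of the Poisson weight. There I assume that the geometric mean of $\|F_*\|^2$ is at most 3, more than twice the largest measured value. This gives $G\le0.45$.

For $P_0$ I take the 36.4 eV of Ref. [8]. It is the minimal sum over $\omega\chi_{c0}$, $\pi\pi h_c$, $\pi\pi J/\psi$, $\pi\pi\psi(2S)$ and $\pi D\bar D^*$, in a fit that needs no $\psi(4160)$. That fit has its own pole parameters, and I have not readjusted it. Like Ref. [8], Eq. (12) neglects the overlap with the more distant states.

**Table 5.** Lower limits from Eqs. (10) and (12). The last two columns are central values.

| Set | $\lvert\hat\gamma_*\rvert$ (eV) | $G$ | minimal $P_*$ (eV) | minimal $\Gamma_{e^+e^-}$ (eV) |
|---|---|---|---|---|
| A | $184\pm75$ | 0.45 | 63 | 71 |
| B | $172\pm66$ | 0.46 | 68 | 74 |
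| C | $98\pm49$ | 0.37 | 24 | 52 |
| D | $157\pm50$ | 0.45 | 45 | 70 |

Propagating the error of $\hat\gamma_*$ for set A gives

$$
\Gamma_{e^+e^-}\ge71^{+31}_{-22}\ {\rm eV}. \tag{17}
$$

As in Refs. [7, 8], this is a lower limit quoted with its uncertainty, not a confidence limit. Simply adding the products, as those papers do, would give 99 eV.

## 4 Conclusions and Discussions

Equations (7)–(9) give the leptonic width of a resonance directly from the inclusive cross section, with an explicit remainder. They need no list of decay channels and no choice among fit solutions. With the Particle Data Group poles, the allowed range for $X(4260)$ narrows from 36–580 eV to about

$$
70\ {\rm eV}\lesssim\Gamma_{e^+e^-}<274\ {\rm eV}.
$$

The width is small, as Ref. [6] concluded. For set A, the lowest dimuon value of Ref. [10] exceeds the inclusive result by more than seven standard deviations. The same data exclude a pure $4S$ state with a width of 1 keV, and disfavour the molecular estimate of 500 eV. The keV solutions of Ref. [9] refer to a bare coupling. They could survive only if renormalization reduced the residue several times.

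The width is nevertheless larger than 23 eV. For set A, the $D^*\bar D^*$ channel alone gives a product of about 60 eV or more, so the three channels of Ref. [6] do not saturate the decay. The measured $\Gamma_{e^+e^-}\times\mathrm{Br}(\omega\chi_{c0})\simeq2.5$ eV [23] then corresponds to a branching fraction of roughly 1–4%, instead of the 18.5% found in Ref. [6]. The central lower limits also lie above the lattice bound for a pure hybrid [3], though by less than two standard deviations.

These results are limits rather than a measurement, since the inclusive $\hat\gamma$ is compatible with zero. The formulas of Section 2 are exact under their stated hypotheses. The numbers depend in addition on the pole positions and on the allowances of Section 3. A third pole within about one width of $X(4260)$ is not covered and would require one more moment.

BESIII has recently measured the inclusive open-charm cross section at 150 energies, with much smaller errors [24]. Its point-by-point values were not available to me. After adding the hidden-charm channels, they can be inserted directly in Eq. (13). The resulting precision would also allow the use of higher moments, which can remove the pole contributions of Table 3.

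## Reference

[1] B. Aubert et al. (BaBar), Phys. Rev. Lett. 95, 142001 (2005).

[2] Particle Data Group, *Review of Particle Physics*. The $\psi(4230)$ average is the one quoted in Ref. [19].

[3] Y. Chen, W.-F. Chiu, M. Gong, L.-C. Gui and Z. Liu, Chin. Phys. C 40, 081002 (2016).

[4] B.-Q. Li and K.-T. Chao, Phys. Rev. D 79, 094004 (2009).

[5] W. Qin, S.-R. Xue and Q. Zhao, Phys. Rev. D 94, 054035 (2016).

[6] L. Y. Dai, M. Shi, G.-Y. Tang and H. Q. Zheng, Phys. Rev. D 92, 014020 (2015), arXiv:1206.6911.

[7] X. Y. Gao, C. P. Shen and C. Z. Yuan, arXiv:1703.10351.

[8] J. Zhang, L. Yuan and R. Wang, arXiv:1805.03565.

[9] Q.-F. Cao, H.-R. Qi, G.-Y. Tang, Y.-F. Xue and H.-Q. Zheng, arXiv:2002.05641.

[10] M. Ablikim et al. (BESIII), arXiv:2007.12872. The range is the one quoted in Ref. [9].

[11] X. H. Mo et al., Phys. Lett. B 640, 182 (2006).

[12] T.-C. Peng and X. Liu, arXiv:2609.19673.

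[13] V. A. Novikov et al., Phys. Rept. 41, 1 (1978).

[14] E. C. Poggio, H. R. Quinn and S. Weinberg, Phys. Rev. D 13, 1958 (1976).

[15] M. Hoferichter, B. Kubis and M. Zanke, Phys. Rev. D 96, 114016 (2017); L. A. Heuser et al., arXiv:2403.15539.

[16] J. S. Bell and J. Steinberger, in *Proceedings of the Oxford International Conference on Elementary Particles* (1965).

[17] J. Z. Bai et al. (BES), Phys. Rev. Lett. 88, 101802 (2002), hep-ex/0102003.

[18] M. Ablikim et al. (BESIII), JHEP 05 (2022) 155, arXiv:2112.06477.

[19] X.-K. Dong et al., arXiv:2606.06180.

[20] S. X. Nakamura, X.-H. Li, H.-P. Peng, Z.-T. Sun and X.-R. Zhou, Phys. Rev. D 112, 054027 (2025).

[21] D. Cronin-Hennessy et al. (CLEO), Phys. Rev. D 80, 072001 (2009).

[22] P. Lichard, arXiv:2607.04210.

[23] M. Ablikim et al. (BESIII), Phys. Rev. D 99, 091103 (2019).

[24] M. Ablikim et al. (BESIII), arXiv:2610.31291.
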